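\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Exact controllability by majorants]{Exact controllability of nonlinear heat equations\\ by the method of majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurent and Rosier showed that a one-dimensional heat equation with an analytic nonlinearity $f(x,y,\p_xy)$ can be steered between any two small analytic states by boundary controls of Gevrey order $2$. We give a short, self-contained proof. All the nonlinear analysis is contained in one estimate for formal power series, which follows from Gronwall's lemma. It is used twice: to pass from space derivatives to time derivatives, and to come back. The proof also lowers the required radius of analyticity from $4e^{1/(2e)}\approx4.81$ to $\sqrt2$. An appendix lowers it to $1$.
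\end{abstract}

\maketitle

\noindent\textbf{2020 Mathematics Subject Classification:} 35K58, 93B05.

\smallskip
\noindent\textbf{Keywords:} nonlinear heat equation; exact controllability; majorant series; Gevrey class; Borel interpolation.

\section{Introduction}

Small states of a semilinear heat equation can be driven to zero, either by solving a Cauchy problem in the space variable \cite{GL} or by Carleman estimates \cite{FI}. Finding the other states that can be reached is a question about holomorphic extension. For the linear equation on an interval, this point of view was developed in \cite{MRR,DE}, and it led to the identification of the reachable space with the Bergman space of a square \cite{HO}.

For nonlinear equations, Laurent and Rosier \cite{LR} obtained exact controllability between small states that are analytic in a large disc, with Gevrey controls. Their method was extended to other equations in \cite{LRR}. Ervedoza and Tendani-Soler \cite{ET} reached a larger class of targets, in any dimension. They combine semigroup theory in spaces of holomorphic functions, null controllability, and the Wick rotation of \cite{SW}. Their theorem provides bounded controls and does not assert Gevrey regularity.

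Our purpose is to give an elementary proof of the full theorem of \cite{LR}. The system is
\begin{align}
\p_ty&=\p_x^2y+f(x,y,\p_xy), && x\in[-1,1],\ t\in[0,T],\label{eq}\\
y(\pm1,t)&=h_{\pm1}(t), && t\in[0,T],\label{bc}\\
y(x,0)&=y^0(x), && x\in[-1,1],\label{ic}
\end{align}
where the real function $f$ is given on $[-1,1]^3$ by
\begin{equation}\label{f}
f(x,v,w)=\sum_{\substack{p,q,r\in\N\\ p+q\ge1}}a_{p,q,r}\,v^pw^qx^r,
\qquad |a_{p,q,r}|\le\frac{M}{b_0^pb_1^qb_2^r},\qquad b_0,b_1,b_2>1.
\end{equation}
Examples are the Allen--Cahn equation, the viscous Burgers equation, and the heat equation with an analytic potential of any size.

For $R>1$ and $C>0$, let $\mathcal R_{R,C}$ be the set of real functions $\sum_{m\ge0}\alpha_mx^m/m!$ on $[-1,1]$ with $|\alpha_m|\le C\,m!/R^m$ for all $m$. A smooth function $h(t)$ belongs to the Gevrey class $G^s$ if $\sup|h^{(n)}|\le A^{n+1}(n!)^s$ for some $A$ and all $n$. A smooth function $y(x,t)$ belongs to $G^{1,2}$ if $\sup|\p_x^k\p_t^ny|\le A^{k+n+1}k!\,(n!)^2$ for some $A$ and all $k,n$.

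\begin{theorem}\label{main}
Assume \eqref{f} with $b_2>\sqrt2$, and let $R>\sqrt2$ and $T>0$. There is $\hat C>0$ with the following property. For any $y^0,y^1\in\mathcal R_{R,\hat C}$, there are controls $h_{-1},h_1\in G^2([0,T])$ for which the solution of \eqref{eq}--\eqref{ic} exists up to time $T$, belongs to $G^{1,2}([-1,1]\times[0,T])$, and satisfies $y(\cdot,T)=y^1$.
\end{theorem}

This contains \cite[Theorem 1.1]{LR}, where $b_0,b_1>4$ and $b_2,R>4e^{1/(2e)}$. The result of \cite{LR} with a single control also follows.

\begin{corollary}\label{cor}
Assume in addition that $f(-x,-v,w)=-f(x,v,w)$ and that $y^0,y^1$ are odd. Then one can also impose $y(0,t)=0$ for $t\in[0,T]$. Thus the equation on $[0,1]$, with a homogeneous Dirichlet condition at $x=0$, is steered from $y^0$ to $y^1$ by the control $h_1$ alone.
\end{corollary}

We keep the plan of \cite{LR}: compute the time derivatives of $y$ and $\p_xy$ at $x=0$ that $y^0$ and $y^1$ impose, interpolate them, and solve the equation in $x$. In \cite{LR}, the first step is an induction on the number of time derivatives. The last step requires an abstract Cauchy--Kovalevskaya theorem, a scale of Gevrey spaces with half derivatives, and a second induction for the regularity in $x$. Here all of this is replaced by Proposition~\ref{maj}. The idea is to gather all the derivatives $\p_x^k\p_t^ny$ into a single series $Y(s)$, in degree $k+2n$. Then $\p_x^2y$ and $\p_ty$ both correspond to parts of $Y''$, and a weight decides which of the two is absorbed. Either way, what remains is an ordinary differential inequality.

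The interpolation result is proved here too (Proposition~\ref{borel}). It loses a factor $\sqrt2$ in the radius. The statement is essentially due to Mityagin \cite{Mi}, who showed that this loss is optimal. Davron and Lissy \cite{DL} refined it by means of the heat equation. They also noted that the smaller loss $e^{1/(2e)}$ stated in \cite{MRR}, which is the one used in \cite{LR}, cannot hold. Our construction is the classical truncated Laplace transform, with the heat kernel in place of the exponential. It is followed by a cutoff, as in \cite{MRR}.

Several other ingredients have precedents. Majorants go back to Cauchy, and their use in Gevrey classes to the formal norms of Leray, Ohya and Waelbroeck; see \cite{LW,Wa}. Gevrey bounds for formal solutions of nonlinear equations are found in \cite{Ou,Ly}. Nonlinear Cauchy problems in $x$ were used for motion planning in \cite{LyR,SMJ}. Inequality \eqref{binom} and the use of unequal radii in $x$ and $t$ already appear in \cite{LR}.

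Section~\ref{s2} contains the majorant estimate, Section~\ref{s3} the interpolation, and Section~\ref{s4} the proofs of Theorem~\ref{main} and Corollary~\ref{cor}. The appendix is not needed for these proofs. It replaces $\sqrt2$ by $1$, the value expected in \cite{LR}.

\section{Comparison of the space derivatives and the time derivatives}\label{s2}

A \emph{jet} is a real formal series $u=\sum_{k,n\ge0}u_{k,n}\frac{x^kt^n}{k!\,n!}$. Let $y$ be a jet with $|y_{0,0}|,|y_{1,0}|<1$. Substitution in \eqref{f} defines a jet $F=f(x,y,\p_xy)$. By the chain rule, $F_{k,n}$ is a smooth function of the $y_{k',n'}$ with $k'\le k+1$ and $n'\le n$. We call $y$ a \emph{formal solution} if $\p_ty=\p_x^2y+F$, that is,
\begin{equation}\label{rec}
y_{k,n+1}=y_{k+2,n}+F_{k,n}\qquad\forall k,n\in\N.
\end{equation}
The \emph{space data} and the \emph{time data} of $y$ are the sequences $(d_m)_{m\ge0}$ given respectively by
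\[
d_m=y_{m,0}\qquad\text{and}\qquad d_{2n+j}=y_{j,n}\quad(j=0,1).
\]
By induction on $n$ in \eqref{rec}, every real sequence with $|d_0|,|d_1|<1$ is the space data of exactly one formal solution. By induction on $k$, two formal solutions with the same time data are equal. We measure sequences by
\[
\|d\|_\rho=\sup_{m\ge0}\frac{|d_m|\rho^m}{m!}.
\]

\begin{proposition}\label{maj}
Let $0<\rho'<\rho\le b_2$. There are $\e_0,K>0$ with the following property. Let $y$ be a formal solution, and let $d$ be either its space data or its time data. If $\|d\|_\rho\le\e\le\e_0$, then
\[
|y_{k,n}|\le K\e\,\frac{(k+2n)!}{(\rho')^{k+2n}}\qquad\forall k,n\in\N.
\]
\end{proposition}

\begin{proof}
Choose $\sigma,\theta>0$ such that $\sigma$ and $\theta\sigma$ lie in $(\rho',\rho)$, with $\theta<1$ in the case of space data and $\theta>1$ in the case of time data.

\emph{Step 1: majorants.} To a jet $u$ we attach the formal series
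\[
[u](s)=\sum_{k,n\ge0}|u_{k,n}|\,\theta^{2n}\frac{s^{k+2n}}{(k+2n)!}.
\]
Writing $\ll$ for coefficientwise inequality, we have
\[
[x]=s,\qquad[u+v]\ll[u]+[v],\qquad[\p_xu]\ll[u]',\qquad[uv]\ll[u][v].
\]
The first three relations are immediate. The last one follows from Leibniz' rule and from
\begin{equation}\label{binom}
\binom k{k'}\binom n{n'}\le\binom k{k'}\binom n{n'}^2\le\binom{k+2n}{k'+2n'},
\end{equation}
a consequence of Vandermonde's identity. Let $Y=[y]$, and let $\bar f$ be the series \eqref{f} with coefficients $|a_{p,q,r}|$. Then $[F]\ll\bar f(s,Y,Y')$.

\emph{Step 2: a differential inequality.} The terms of $Y$ with $k\ge2$ contribute exactly $[\p_x^2y]$ to $Y''$, and those with $n\ge1$ contribute exactly $\theta^2[\p_ty]$. In particular, both of these series are $\ll Y''$. Let $D$ be the part of $Y$ that comes from $d$: the terms with $n=0$ for space data, and those with $k\le1$ for time data. The equation $\p_ty=\p_x^2y+F$ gives
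\begin{align*}
Y''&=D''+\theta^2[\p_ty]\ll D''+\theta^2Y''+[F]&&\text{for space data},\\
Y''&=D''+[\p_x^2y]\ll D''+\theta^{-2}Y''+[F]&&\text{for time data}.
\end{align*}
In both cases, with $c=(1-\min(\theta^2,\theta^{-2}))^{-1}$,
\begin{equation}\label{ode}
Y''\ll c\,D''+c\,\bar f(s,Y,Y').
\end{equation}

\emph{Step 3: Gronwall's lemma.} Since $D\ll\e\sum_m(\max(1,\theta)s/\rho)^m$, there is $K_0=K_0(\rho,\sigma,\theta)$ such that $|d_0|+|d_1|\le K_0\e$ and $D''\le K_0\e$ on $[0,\sigma]$. Set $L=\bar f(\sigma,1,1)<\infty$. Since $p+q\ge1$ in \eqref{f},
\[
\bar f(s,v,w)\le L(v+w)\qquad\text{for }s\in[0,\sigma],\ v,w\in[0,1].
\]
Let $Y_N$ be the part of $Y$ of degree at most $N$, where $N\ge2$. Up to degree $N-2$, the series $\bar f(s,Y,Y')$ and $\bar f(s,Y_N,Y_N')$ agree. Hence \eqref{ode} also holds with $Y_N$ in place of $Y$. The polynomial $Z=Y_N+Y_N'$ therefore satisfies $Z(0)\le K_0\e$ and
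\[
Z'(s)\le cK_0\e+(1+cL)Z(s)\qquad\text{whenever $s\in[0,\sigma]$ and }Z(s)\le1.
\]
Put $K=K_0(1+c\sigma)e^{(1+cL)\sigma}$ and $\e_0=1/(2K)$. By Gronwall's lemma, $Z\le K\e\le1/2$ as long as $Z\le1$, and hence on all of $[0,\sigma]$. Taking $N\ge k+2n$ and keeping a single term of $Y_N(\sigma)$, we obtain
\[
|y_{k,n}|\,\sigma^k(\theta\sigma)^{2n}\le K\e\,(k+2n)!.\qedhere
\]
\end{proof}

From now on, $K$ denotes a constant that may change from line to line. It depends only on $f$, $T$ and the radii that have been fixed.

\section{Interpolation of the time derivatives}\label{s3}

\begin{proposition}\label{borel}
Let $T>0$ and $0<\sqrt2\,\rho'<\rho$. Let $d,\tilde d$ be real sequences with $\|d\|_\rho,\|\tilde d\|_\rho\le\e$. There are real functions $g_0,g_1\in C^\infty([0,T])$ such that, for $j=0,1$ and $n\in\N$,
\[
g_j^{(n)}(0)=d_{2n+j},\qquad g_j^{(n)}(T)=\tilde d_{2n+j},\qquad
\sup_{[0,T]}|g_j^{(n)}|\le K\e\,\frac{(2n+j)!}{(\rho')^{2n+j}}.
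\]
\end{proposition}

\begin{proof}
We may assume that $\tilde d=0$. Indeed, the case $d=0$ reduces to this one by the change $t\mapsto T-t$, which only affects signs, and the general case follows by addition. Choose $\ell\in(0,\rho)$ and $\kappa\in(0,1/\sqrt2)$ with $\kappa\ell>\rho'$. For $t>0$ and $k\in\N$, set
\[
\phi(x)=\sum_{m\ge0}d_m\frac{x^m}{m!},\qquad
E(x,t)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\qquad
w_k(t)=(-1)^k\int_{-\ell}^\ell\phi(x)\,\p_x^kE(x,t)\,dx.
\]
Since $\p_tE=\p_x^2E$, we have $w_k'=w_{k+2}$. Integrating by parts $k$ times shows that $w_k(t)\to\phi^{(k)}(0)=d_k$ as $t\to0^+$, because the boundary terms tend to $0$. Thus $w_0,w_1$ are smooth on $[0,T]$, and $w_j^{(n)}(0)=d_{2n+j}$.

We now bound $w_k$. Let $\gamma=(\frac12-\kappa^2)^{-1/2}$. If $x$ is real and $z=x(1+\alpha+i\beta)$ with $\alpha^2+\beta^2\le\kappa^2$, then
\[
\operatorname{Re}z^2\ge x^2\big((1+\alpha)^2+\alpha^2-\kappa^2\big)\ge x^2/\gamma^2 .
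\]
Cauchy's inequality on the disc $|z-x|\le\kappa|x|$ gives $|x^k\p_x^kE(x,t)|\le k!\,\kappa^{-k}E(x/\gamma,t)$. It follows that, for all $m,k\in\N$,
\[
\Big|\int_{-\ell}^\ell x^m\,\p_x^kE\,dx\Big|\le\ell^{m-k}\int_\R|x^k\,\p_x^kE|\,dx\le\gamma\,\ell^m\frac{k!}{(\kappa\ell)^k}.
\]
For $m\ge k$, the first inequality holds because $|x|^m\le\ell^{m-k}|x|^k$ on $[-\ell,\ell]$. For $m<k$, we have $\int_\R x^m\p_x^kE\,dx=0$, so we may integrate over $|x|\ge\ell$ instead, and there the same bound on $|x|^m$ holds. Summing over $m$, we get
\[
|w_k(t)|\le\frac{\gamma\,\e}{1-\ell/\rho}\,\frac{k!}{(\kappa\ell)^k}.
\]

Finally, let $g_j=\chi w_j$, where $\chi\in G^{3/2}([0,T])$ is a standard cutoff function, equal to $1$ near $0$ and to $0$ near $T$ (see \cite[Theorem 1.3.5]{Ho}). The derivatives of $g_j$ at $0$ and $T$ are the required ones. As $3/2<2$, we have $|\chi^{(n)}|\le K(2n)!/(\kappa\ell)^{2n}$. Leibniz' rule and \eqref{binom} then give
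\[
|g_j^{(n)}|\le K\e\,(n+1)\frac{(2n+j)!}{(\kappa\ell)^{2n+j}},
\]
and the factor $n+1$ is absorbed since $\kappa\ell>\rho'$.
\end{proof}

\section{Proofs of the controllability results}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Fix radii such that
\[
\rho_0=\min(R,b_2)>\rho_1>\sqrt2\,\rho_2,\qquad\rho_2>\rho_3>1.
\]
Let $y^0,y^1\in\mathcal R_{R,\e}$, where $\e=\hat C$ is small in terms of $f$, $T$ and these radii.

\emph{Step 1: the traces at $x=0$.} Let $\hat y$ and $\tilde y$ be the formal solutions with space data $(\p_x^my^0(0))_m$ and $(\p_x^my^1(0))_m$. By Proposition~\ref{maj}, their time data $d$ and $\tilde d$ satisfy $\|d\|_{\rho_1},\|\tilde d\|_{\rho_1}\le K\e$. Proposition~\ref{borel} provides $g_0,g_1$ with
\begin{equation}\label{g}
g_j^{(n)}(0)=\hat y_{j,n},\qquad g_j^{(n)}(T)=\tilde y_{j,n},\qquad
|g_j^{(n)}|\le K\e\,\frac{(2n+j)!}{\rho_2^{2n+j}}.
\end{equation}
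In particular $|g_0|,|g_1|<1$.

\emph{Step 2: the trajectory.} We look for
\begin{equation}\label{series}
y(x,t)=\sum_{k\ge0}g_k(t)\frac{x^k}{k!}.
\end{equation}
The coefficient of $x^k/k!$ in $f(x,y,\p_xy)$ is a smooth function $P_k(g_0,\dots,g_{k+1})$. Define $g_2,g_3,\ldots\in C^\infty([0,T])$ by
\[
g_{k+2}=g_k'-P_k(g_0,\dots,g_{k+1}),
\]
so that \eqref{eq} holds as an identity between formal series in $x$. Taking Taylor expansions in $t$ at any $\tau\in[0,T]$, we see that the jet with coefficients $g_k^{(n)}(\tau)$ is a formal solution. Its time data are bounded by \eqref{g}, so a second use of Proposition~\ref{maj} gives
\[
|g_k^{(n)}(\tau)|\le K\e\,\frac{(k+2n)!}{\rho_3^{k+2n}}\qquad\forall k,n\in\N,\ \forall\tau\in[0,T].
\]
Hence \eqref{series} and all its termwise derivatives converge uniformly for complex $|x|\le1$ and $t\in[0,T]$. With $m=k+2n$,
\[
|\p_x^k\p_t^ny(x,t)|\le K\e\sum_{l\ge0}\frac{(l+m)!}{l!\,\rho_3^{l+m}}=K\e\,\frac{\rho_3\,m!}{(\rho_3-1)^{m+1}}.
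\]
Since $m!\le3^m\,k!\,(n!)^2$, we have $y\in G^{1,2}([-1,1]\times[0,T])$. Moreover $|y|,|\p_xy|<1$ for small $\e$. Thus $\p_ty-\p_x^2y-f(x,y,\p_xy)$ is holomorphic in $|x|<1$ and continuous in $|x|\le1$. Its Taylor series at $x=0$ vanishes, so $y$ solves \eqref{eq}.

\emph{Step 3: the end states.} By \eqref{g}, the jets of $y$ at $(0,0)$ and $(0,T)$ are formal solutions with the same time data as $\hat y$ and $\tilde y$. They are therefore equal to $\hat y$ and $\tilde y$. Since $y$ is analytic in $x$, we conclude that $y(\cdot,0)=y^0$ and $y(\cdot,T)=y^1$. The controls are $h_{\pm1}=y(\pm1,\cdot)\in G^2([0,T])$.

Finally, $y$ is the only classical solution of \eqref{eq}--\eqref{ic} with these controls. As long as another solution and its $x$-derivative stay in $[-1,1]$, its difference with $y$ solves a linear heat equation with bounded coefficients and zero data, and so vanishes. Since $|y|,|\p_xy|<1$, this persists up to time $T$.
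\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The jet $-\hat y(-x,t)$ is a formal solution with the same space data as $\hat y$, so it equals $\hat y$. Hence $\hat y_{0,n}=0$ for all $n$, and likewise $\tilde y_{0,n}=0$. We may therefore take $g_0=0$ in \eqref{g}.
\end{proof}

\section*{Appendix: radii between $1$ and $\sqrt2$}

We show that Theorem~\ref{main} and Corollary~\ref{cor} hold for all $R,b_2>1$. Only Step~2 of the proof of the theorem changes. The factor $\sqrt2$ is recovered by using Fourier series in $t$, with exponential weights in the manner of \cite{FT}.

Fix $\min(R,b_2)=\rho_0>\rho_1>\sqrt2\,\rho_2>\ell'>\ell>1$, and let $g_0,g_1$ be as in \eqref{g}. Applying Proposition~\ref{borel} on $[T,2T]$ with $d$ and $\tilde d$ exchanged, we extend them to smooth $2T$-periodic functions with the same bounds. Write $v=\sum_\omega v_\omega e^{i\omega t}$, $\omega\in\frac\pi T\mathbb Z$, for the Fourier series of a $2T$-periodic function, and let $\mu_\omega=\sqrt{|\omega|/2}$. Since $|\omega|^n|g_{j,\omega}|\le\sup|g_j^{(n)}|$,
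\begin{equation}\label{decay}
|g_{j,\omega}|\cosh(\ell'\mu_\omega)\le K\e\sum_{n\ge0}(2n+1)\Big(\frac{\ell'}{\sqrt2\,\rho_2}\Big)^{2n}\le K\e.
\end{equation}

Let $|z|_1=|\operatorname{Re}z|+|\operatorname{Im}z|$ and $\Omega=\{z\in\C:|z|_1<\ell\}$. For $z\in\Omega$, the norm
\[
N_z(v)=\sum_\omega|v_\omega|\,e^{(\ell-|z|_1)\mu_\omega}
\]
is submultiplicative, because $\mu_{\omega+\omega'}\le\mu_\omega+\mu_{\omega'}$. By \eqref{f}, the map $(v,w)\mapsto f(z,v,w)$ is therefore Lipschitz for this norm on the set $N_z(v),N_z(w)\le1$, with a constant $\Lambda>0$ independent of $z\in\Omega$. Let $S_\omega$ solve $S''=i\omega S$, $S(0)=0$, $S'(0)=1$. Then $S_\omega'(z)=\cosh((1\pm i)\mu_\omega z)$, so
\begin{equation}\label{S}
|S_\omega(z)|+|S_\omega'(z)|\le(1+\ell)\,e^{\mu_\omega|z|_1}\qquad\forall z\in\Omega.
\end{equation}

Set $\lambda=2(1+\ell)\Lambda$. Let $X$ be the Banach space of the series $y=\sum_\omega y_\omega(z)e^{i\omega t}$ such that each $y_\omega$ is holomorphic in $\Omega$, $y_{-\omega}(\bar z)=\overline{y_\omega(z)}$, and
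\[
\|y\|_X=\sup_{z\in\Omega}e^{-\lambda|z|}\big(N_z(y(z,\cdot))+N_z(\p_zy(z,\cdot))\big)<\infty.
\]
On the ball $\|y\|_X\le e^{-\lambda\ell}$, define
\[
(\Phi y)_\omega(z)=g_{0,\omega}S_\omega'(z)+g_{1,\omega}S_\omega(z)
-\int_{[0,z]}S_\omega(z-\zeta)\,f\big(\zeta,y(\zeta,\cdot),\p_zy(\zeta,\cdot)\big)_\omega\,d\zeta.
\]
By \eqref{decay}, \eqref{S} and $S_\omega''=i\omega S_\omega$, we have $\|\Phi0\|_X\le K\e$. On the segment $[0,z]$ we have $|z-\zeta|_1=|z|_1-|\zeta|_1$. Hence, for $y,u$ in the ball,
\[
\|\Phi y-\Phi u\|_X\le(1+\ell)\Lambda\,\|y-u\|_X\,\sup_{z\in\Omega}\int_0^{|z|}e^{\lambda(s-|z|)}ds\le\tfrac12\|y-u\|_X.
\]
For small $\e$, the map $\Phi$ thus has a fixed point $y$ in the ball. For $\delta>0$ and $|z|_1\le\ell-\delta$,
\[
|\p_t^ny(z,t)|\le\sup_\omega|\omega|^ne^{-\delta\mu_\omega}\le(2/\delta^2)^n(2n)!.
\]
Taking $\delta<\ell-1$ and using Cauchy's inequalities in $z$, we get $y\in G^{1,2}([-1,1]\times[0,T])$. On that rectangle $y$ is real and solves \eqref{eq}, with $y(0,\cdot)=g_0$ and $\p_xy(0,\cdot)=g_1$. Step~3 and the proof of Corollary~\ref{cor} now apply without change.

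\end{document}
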